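# A short proof of the Broutin–Fawzi laws for longest paths in random circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broutin and Fawzi proved laws of large numbers for the typical depth and the minimum depth in scaled attachment random recursive DAGs. We give a short proof of both. The two lower bounds follow from one estimate for the Laplace transform of the depth, proved by induction on the vertex. No quantitative bound on collisions between paths is needed. As a result, the assumption of a bounded density can be replaced by the absence of atoms and a finite negative moment.

## 1. Introduction

Fix an integer $k\ge1$ and a random variable $X$ with values in $(0,1)$. Let $X_{x,i}$, for $x\ge0$ and $1\le i\le k$, be independent copies of $X$. We call $X_{x,1},\dots,X_{x,k}$ the *variables at $x$*. Each vertex $x\ge1$ sends edges to its $k$ *parents* $\lfloor xX_{x,i}\rfloor$. The *depth* $D_n$ is the length of the longest directed path from $n$ to $0$. Uniform $X$ gives the uniform random circuit. The general model is from [6].

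Put $Y=-\log X$ and $\mu=\mathbb EY$, which is finite under the hypotheses below. Define

$$
\Lambda^*(a)=\sup_{t\in\mathbb R}\{ta-\log\mathbb Ee^{tY}\},\qquad
\lambda=\sup\{z\ge1/\mu:\ \Lambda^*(1/z)\le\log k\}.
$$

**Theorem 1.** *Suppose that the law of $X$ has no atoms.*

*(a) If $k\ge1$ and $\mathbb EX^{-q}<\infty$ for some $q>0$, then $D_n/\log n\to\lambda$ in probability.*

*(b) If $k\ge2$ and $\mathbb P(X\le t)=t^{\alpha+o(1)}$ as $t\downarrow0$, for some $\alpha\in(0,\infty)$, then*

$$
\frac{\min_{n/2\le x\le n}D_x}{\log n}\to\beta\lambda\quad\text{in probability},\qquad
\beta=\max\Big(1-\frac1{k\alpha},\,0\Big).
$$

### Previous results

For uniform $X$, Tsukiji and Xhafa [11] proved that $\max_{x\le n}D_x/\log n\to ke$. Devroye and Janson [7] conjectured (a) in the uniform case and left the constant in (b) open.

Broutin and Fawzi [3, Theorems 4.1 and 5.1] proved (a) and (b) when $X$ has a bounded density. Such an $X$ has no atoms and satisfies $\mathbb EX^{-1/2}<\infty$, so Theorem 1 contains both of their theorems in full. I know of no other proof of them.

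The difficulty lies in the lower bounds, because paths in the DAG can meet. For (a), the proof in [3, §4.2] couples the DAG with a tree along a path of logarithmic length, estimates the collision probability, and applies renewal theory. For (b), a second and longer argument [3, §5.2] explores about $10\log\log n$ generations of ancestors. It bounds the probability of multiple collisions, runs an induction over $k$ possibly intersecting paths, and controls the density of shallow vertices in dyadic intervals.

### What is new

We replace both arguments by one estimate, Proposition 2. Its proof has two main points.

1. The largest ancestor of $n$ at a fixed distance $\ell$ is a stopping time when vertices are revealed in decreasing order. The process therefore restarts there exactly, whatever collisions have occurred.
2. The sharp exponent $k\alpha$ needed for (b) is captured by one strict moment inequality on a tree of fixed height $\ell$. This inequality passes to the DAG by convergence in distribution and uniform integrability, with no rate of convergence.

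The extension beyond bounded densities addresses a question in [3, §6]. Section 5 shows that the assumption of no atoms cannot simply be dropped. It also records the exact lower-tail exponent of $D_n$, which the proof gives as a by-product.

Several ingredients are borrowed. Looking $\ell$ generations ahead and comparing with a tree comes from [7] and [3]. The easy upper bounds in Section 4 follow [3]. Using a geometric mean of independent copies to improve a moment is a familiar device for negative moments of multiplicative cascades; see Molchan [10].

No result of [3] is used. Beyond elementary probability, we need only the classical first-order bound (2) for a branching random walk, which [3] also uses. Its short proof is recalled in the appendix.

## 2. Preliminaries

**The constant.** Let $\gamma=1/\lambda$ and

$$
I(a)=\sup_{t\ge0}\{-ta-\log\mathbb EX^t\}.
$$

This function is convex and nonincreasing. By Jensen's inequality, it equals $\Lambda^*$ on $(0,\mu]$ and vanishes on $[\mu,\infty)$. Thus $\gamma=\inf\{a>0:I(a)\le\log k\}$. Since $\mathbb EX^t\to0$ as $t\to\infty$, we have $I(a)\to\infty$ as $a\downarrow0$, and so $\gamma>0$. By the definition of $I$,

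$$
\text{if }0<a<\gamma,\text{ then }k\,\mathbb EX^t\le e^{-at}\text{ for some }t>0. \tag{1}
$$

Differentiating at $t=0$ shows that $I(a)>0$ for $a<\mu$. Hence $\gamma=\mu$ when $k=1$.

**The tree.** To each nonempty finite word $u$ over $\{1,\dots,k\}$, attach an independent copy $\xi_u$ of $X$. Set

$$
\Pi_\varnothing=1,\qquad \Pi_{ui}=\Pi_u\,\xi_{ui},\qquad W_m=\min_{|u|=m}\frac1{\Pi_u}.
$$

Then $\log W_m$ is the minimum at generation $m$ of a $k$-ary branching random walk with step $Y$. For $k\ge2$, the Hammersley–Kingman–Biggins theorem [8, 9, 2] gives

$$
e^{-am}W_m\to0\quad\text{in probability, for every }a>\gamma. \tag{2}
$$

**Ancestors.** Let $L_n(u)$ be the vertex reached from $n$ by following the word $u$:

$$
L_n(\varnothing)=n,\qquad L_n(ui)=\lfloor L_n(u)\,X_{L_n(u),i}\rfloor .
$$

Along any word the labels decrease strictly until they reach $0$, where they stay. In particular, a single path never uses the variables at a positive vertex twice. Note also that $D_v$ depends only on the variables at vertices $x\le v$.

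## 3. The main estimate

**Proposition 2.** *Suppose that $X$ has no atoms and that, for some $\alpha>0$, we have $\mathbb EX^{-q}<\infty$ for all $0<q<\alpha$. Let $a>\gamma$. If $k\ge2$, let $\theta\in(0,k\alpha)$ be arbitrary. If $k=1$, let $\theta\in(0,\alpha)$ be sufficiently small. Then*

$$
\mathbb Ee^{-a\theta D_n}=O(n^{-\theta}).
$$

These hypotheses are in force throughout this section.

**Lemma 3.** *There is an integer $\ell\ge1$ such that $\mathbb EW_\ell^\theta<e^{a\theta\ell}$.*

*Proof.* If $k=1$, take $\ell=1$. The function $\theta\mapsto\mathbb Ee^{\theta(Y-a)}$ equals $1$ at $0$ and has derivative $\mu-a<0$ there, which proves the claim for small $\theta$.

Let $k\ge2$. Put $q=\theta/k$, $A=\mathbb EX^{-q}<\infty$ and $U_m=(e^{-am}W_m)^q$. We must show that $\|U_\ell\|_k<1$ for some $\ell\ge1$, where $\|\cdot\|_k$ is the $L^k$ norm.

Splitting the tree at its root gives

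$$
U_{m+1}=e^{-aq}\min_{1\le i\le k}\xi_i^{-q}U_m^{(i)},
$$

where the $U_m^{(i)}$ are independent copies of $U_m$, independent of $\xi_1,\dots,\xi_k$. Hence $U_{m+1}^k\le\prod_i\xi_i^{-q}U_m^{(i)}$. Taking expectations,

$$
\|U_{m+1}\|_k\le A\,\mathbb EU_m .
$$

Since $U_0=1$, all these norms are finite. Split the last expectation according to whether $U_m>1/(4A)$ and apply Hölder's inequality:

$$
\|U_{m+1}\|_k\le\frac14+A\,\mathbb P\Big(U_m>\frac1{4A}\Big)^{1-1/k}\,\|U_m\|_k .
$$

By (2), the coefficient of $\|U_m\|_k$ is at most $1/2$ for large $m$. Therefore $\limsup_m\|U_m\|_k\le1/2$. ∎

Fix this $\ell$. For $n\ge1$, let

$$
V_n=\max_{|u|=\ell}L_n(u),\qquad R_n=\frac{n+1}{V_n+1}.
$$

Note that $0\le V_n<n$.

**Lemma 4.** *Let $v\ge1$. The event $\{V_n=v\}$ is independent of $D_v$, and on this event $D_n\ge\ell+D_v$.*

*Proof.* The event $\{V_n\ge v\}$ says that there is a path $n=x_0>x_1>\dots>x_\ell\ge v$. Every edge of such a path starts at a vertex larger than $v$. So this event is determined by the variables at vertices larger than $v$. The same is then true of

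$$
\{V_n=v\}=\{V_n\ge v\}\setminus\{V_n\ge v+1\}.
$$

These variables are independent of $D_v$. For the inequality, join a path of length $\ell$ from $n$ to $v$ to a longest path from $v$ to $0$. ∎

**Lemma 5.** *As $n\to\infty$, $\mathbb ER_n^\theta\to\mathbb EW_\ell^\theta$.*

*Proof. Convergence in distribution.* We show by induction on $j$ that

$$
\big(L_n(u)/n\big)_{|u|\le j}\ \xrightarrow{\ d\ }\ (\Pi_u)_{|u|\le j}. \tag{3}
$$

The case $j=0$ is trivial. Assume (3) for $j$. Since $X$ is positive and has no atoms, the $\Pi_u$ are almost surely distinct. Having distinct coordinates is an open condition. So the labels $L_n(u)$, $|u|\le j$, are distinct with probability tending to $1$.

Condition on any possible distinct values $(z_u)_{|u|\le j}$ of these labels. The conditioning involves only the variables at the vertices $z_u$ with $|u|<j$. The variables $X_{z_u,i}$ with $|u|=j$ therefore remain independent copies of $X$. Since $L_n(ui)/n$ differs from $(z_u/n)X_{z_u,i}$ by at most $1/n$, we obtain (3) for $j+1$.

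Taking $j=\ell$ shows that $R_n\to W_\ell$ in distribution.

*Uniform integrability.* Choose $p$ with $\theta<p<k\alpha$. It suffices to bound $\mathbb ER_n^p$ uniformly in $n$.

Follow the largest parent at each step: let $G_0=n$ and $G_{j+1}=\lfloor G_j\max_iX_{G_j,i}\rfloor$. Then $V_n\ge G_\ell$. If $G_j=x\ge1$, then

$$
\frac{G_j+1}{G_{j+1}+1}\le\frac{x+1}{x\max_iX_{x,i}}\le2\prod_{i=1}^kX_{x,i}^{-1/k},
$$

and the variables at $x$ have not been used in determining $G_0,\dots,G_j$. If $G_j=0$, the ratio on the left is $1$. In both cases,

$$
\mathbb E\Big[\Big(\frac{G_j+1}{G_{j+1}+1}\Big)^p\ \Big|\ G_0,\dots,G_j\Big]\le B:=2^p\big(\mathbb EX^{-p/k}\big)^k<\infty .
$$

The product of these ratios over $0\le j<\ell$ is at least $R_n$. Hence $\mathbb ER_n^p\le B^\ell$. ∎

*Proof of Proposition 2.* Put $f(n)=(n+1)^\theta\,\mathbb Ee^{-a\theta D_n}$ for $n\ge1$, and define $f(0)=e^{a\theta\ell}$. For $0\le v<n$,

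$$
\mathbb E\big[e^{-a\theta D_n}\mathbf 1_{\{V_n=v\}}\big]\le e^{-a\theta\ell}\,\frac{f(v)}{(v+1)^\theta}\,\mathbb P(V_n=v).
$$

For $v\ge1$ this follows from Lemma 4. For $v=0$ it holds because $D_n\ge0$. Multiply by $(n+1)^\theta$ and sum over $v$:

$$
f(n)\le\big(e^{-a\theta\ell}\,\mathbb ER_n^\theta\big)\max_{0\le v<n}f(v).
$$

By Lemmas 3 and 5, the factor in parentheses is less than $1$ for all large $n$. By induction, $f$ is bounded. ∎

## 4. Proof of Theorem 1

### Lower bounds

In case (a), Proposition 2 applies with $\alpha=q$. In case (b), it applies with the given $\alpha$, because

$$
\mathbb EX^{-q}=\int_0^\infty\mathbb P(X<y^{-1/q})\,dy<\infty\qquad(0<q<\alpha).
$$

For $a,\theta$ as in the proposition and $s>0$, Markov's inequality gives, uniformly in $n/2\le x\le n$,

$$
\mathbb P(D_x\le s\log n)\le n^{a\theta s}\,\mathbb Ee^{-a\theta D_x}=O\big(n^{-\theta(1-as)}\big). \tag{4}
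$$

For (a), let $0<s<\lambda$. Choose $a>\gamma$ with $as<1$. Then (4) shows that $\mathbb P(D_n\le s\log n)\to0$.

For (b), there is nothing to prove if $\beta=0$. Otherwise let $0<s<\beta\lambda$, so that $k\alpha(1-\gamma s)>1$. Choose $a>\gamma$ and $\theta\in(0,k\alpha)$ with $\theta(1-as)>1$. Summing (4) over $x$ gives

$$
\mathbb P\Big(\min_{n/2\le x\le n}D_x\le s\log n\Big)\to0 .
$$

### Upper bounds

Let $c>\lambda$. Choose $a\in(1/c,\gamma)$, and then $t>0$ as in (1). Along a fixed word $u$, each step from a positive vertex multiplies the label by a fresh copy of $X$ and rounds down. Hence $\mathbb E[L_v(u)^t]\le v^t(\mathbb EX^t)^{|u|}$.

Let $N\ge1$ be real and put $m=\lfloor c\log N\rfloor$. If $D_v>c\log N$, then $L_v(u)\ge1$ for one of the $k^m$ words $u$ of length $m$. Since $ac>1$,

$$
\max_{0\le v\le N}\mathbb P(D_v>c\log N)\le N^t(k\,\mathbb EX^t)^m\le(Ne^{-am})^t\to0\qquad(N\to\infty). \tag{5}
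$$

This completes the proof of (a).

For (b), fix $b\in(\beta,1)$. Call a vertex $x\in[n/2,n]$ *low* if $X_{x,i}\le n^{b-1}$ for every $i$. These events are independent, and each has probability $n^{-k\alpha(1-b)+o(1)}$. Since $k\alpha(1-b)<1$, a low vertex exists with probability tending to $1$.

Condition on the variables at the vertices in $[n/2,n]$, and take the smallest low vertex $x$, if there is one. Its $k$ parents are at most $n^b$, which is less than $n/2$ for large $n$. The depths of vertices below $n/2$ are independent of the conditioning. By (5) with $N=n^b$ and a union bound over the parents,

$$
D_x\le1+cb\log n
$$

with conditional probability $1-o(1)$, uniformly in the conditioning. Letting $c\downarrow\lambda$ and $b\downarrow\beta$ completes the proof of (b). ∎

As in [3], the window $[n/2,n]$ may be replaced by $[\delta n,n]$ for any fixed $\delta\in(0,1)$. Also, the lower bound in (b) uses only the upper bound on $\mathbb P(X\le t)$, and the upper bound in (b) uses only the lower bound on it.

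## 5. Two complements

**Corollary 6.** *Under the hypotheses of Theorem 1(b), for every $0<s<\lambda$,*

$$
\mathbb P(D_n\le s\log n)=n^{-k\alpha(1-s/\lambda)+o(1)}.
$$

*Proof.* For the upper bound, let $a\downarrow\gamma$ and $\theta\uparrow k\alpha$ in (4).

For the lower bound, take $0<b<s/\lambda$ and $c>\lambda$ with $cb<s$. With probability $n^{-k\alpha(1-b)+o(1)}$, all the variables at $n$ are at most $n^{b-1}$. Given this event, (5) shows as above that $D_n\le1+cb\log n\le s\log n$ with probability $1-o(1)$. Let $b\uparrow s/\lambda$. ∎

The analogous estimate for branching random walks is [3, Theorem 3.2]; see also Chen and He [4].

**Atoms can make the theorem false.** Let $k=2$ and let $X$ be uniform on $\{1/2,1/4\}$. Then $\Lambda^*(a)=\infty$ for $a<\log2$ and $\Lambda^*(\log2)=\log2$. So $\lambda\log n=m$ when $n=2^m$.

A path from $2^m$ to $0$ uses only the vertices $2^m,\dots,2,1,0$. For $2\le j\le m$, the edges $2^j\to2^{j-1}$ are absent independently, each with probability $1/4$. The path must omit an endpoint of each absent edge, and one omitted vertex serves at most two such edges. By the law of large numbers, $D_{2^m}\le(7/8+o(1))m$ almost surely. Thus the conclusion of Theorem 1(a) fails.

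## Appendix: the classical proof of (2)

We use two textbook facts.

- **Cramér's theorem** [5, §2.2]. For independent copies $Y_1,Y_2,\dots$ of $Y$ and $a>0$, we have $r^{-1}\log\mathbb P(Y_1+\dots+Y_r\le ar)\to-I(a)$.
- **The survival criterion** [1, Chapter I]. A Galton–Watson process with mean offspring greater than $1$ survives with positive probability.

Let $k\ge2$ and $\gamma<a'<a$. The function $I$ is convex, is at most $\log k$ on $(\gamma,\infty)$, and vanishes on $[\mu,\infty)$. Hence $I(a')<\log k$, and there is an $r$ with

$$
k^r\,\mathbb P(Y_1+\dots+Y_r\le a'r)>1 .
$$

Keep the words of length divisible by $r$ along which each successive block of $r$ weights $\xi$ has product at least $e^{-a'r}$. They form a Galton–Watson tree that survives with some probability $\sigma>0$. Since $W_m$ increases with $m$,

$$
\mathbb P\big(W_m\le e^{a'(m+r)}\big)\ge\sigma\qquad\text{for all }m.
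$$

Fix $h$. The subtrees rooted at generation $h$ give $k^h$ independent copies $W_m^{(u)}$ of $W_m$, and

$$
W_m\le W_{m+h}\le\Big(\max_{|u|=h}\Pi_u^{-1}\Big)\min_{|u|=h}W_m^{(u)} .
$$

The first factor is almost surely finite and does not depend on $m$. Since $a'<a$, for every $\varepsilon>0$,

$$
\limsup_{m\to\infty}\mathbb P(W_m>\varepsilon e^{am})\le(1-\sigma)^{k^h}.
$$

Letting $h\to\infty$ proves (2). ∎
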